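# A short proof of the existence of smooth Willmore minimizers in a conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogilvie and Schmidt proved that on every compact Riemann surface the Willmore energy attains its minimum among smooth branched conformal maps to $\mathbb R^4$, and among those to $\mathbb R^3$ whose branch points have even order. We give a short, self-contained proof. Existence follows from an averaged inversion and the Sobolev inequality for $\bar\partial$. Smoothness, including at branch points and in the isothermic case, follows from a Lagrange multiplier rule whose hypothesis is checked with one explicit oscillating variation.

## 1. Introduction

Let $X$ be a compact connected Riemann surface of genus $\gamma$, and let $z=x+iy$ denote a local coordinate. The dot denotes the complex bilinear extension of the Euclidean product. A *smooth branched conformal map* is a nonconstant smooth map $F:X\to\mathbb R^n$ with $F_z\cdot F_z=0$. Its Willmore energy is
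$$W(F)=\int_{\{dF\ne0\}}|H|^2\,dA,$$
normalized so that a round sphere has energy $4\pi$. Let $\mathcal C_4$ be the set of all such maps to $\mathbb R^4$. Let $\mathcal C_3$ be the set of those to $\mathbb R^3$ for which all zeros of $dF$ have even order.

**Theorem** (Ogilvie–Schmidt [OS]). *For $n=3$ and $n=4$, the energy $W$ attains a finite minimum on $\mathcal C_n$. Let $F$ be a minimizer. If $W(F)<8\pi$, then $F$ is a smooth embedding. If $n=3$ and $W(F)<12\pi$, then $F$ is an immersion.*

We shall see that a minimizer satisfies $F_z=cz^m+O(|z|^{m+1})$ with $c\neq0$ at every point. So it makes no difference whether this property is included in the definition of "branched".

**Previous results.** Simon [Si] and Bauer–Kuwert [BK] found minimizers of prescribed genus. Kuwert and Schätzle [KS] found smooth minimizers in a prescribed conformal class for $n=3,4$, when the infimum lies below a threshold that is at most $8\pi$. Kuwert–Li [KL] and Rivière [R1] proved weak compactness theorems in every codimension. Rivière obtained possibly branched minimizers with no energy bound, which are either isothermic or smooth away from the branch points. In [R2] he treated the isothermic case, again away from branch points, for surfaces that have genus at most two or are not hyperelliptic.

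The theorem above includes smoothness across branch points and the parity condition. The only earlier proof I know is the monograph [OS], which completes a program begun in [Sch].

**What is new.** The contribution is the proof, which rests on three simplifications.

1. All the local theory we need comes from one linear lemma on $\bar\partial w=Aw$ with $A\in L^2$.
2. An inversion whose centre is chosen by averaging gives a $W^{1,4/3}$ bound and a nonconstant limit. This bound suffices to remove the concentration points and to preserve parity, so bubbles are never analysed.
3. A corrugation of the spinor shows that the Lagrange multiplier rule holds at every minimizer. We never need to know whether the constraint is degenerate, or what its corank is.

These replace the Darboux transformations, Plücker formula, resolvent estimates, singular sheaves and analysis of isothermic surfaces in [OS]. No result from the papers above is assumed, and neither Wente's inequality nor Teichmüller theory is used. The tools are the Sobolev and Rellich theorems, linear $L^p$ theory of $\bar\partial$, basic facts on compact Riemann surfaces, and Graves' theorem [Gr]: *a $C^1$ map between Banach spaces with surjective derivative at a point maps neighbourhoods of that point onto neighbourhoods of its image.*

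**Borrowed ideas.** The spinor representation is that of [Ko, Ta, PP]. Using it with $L^2$ potentials, so that the Euler–Lagrange equation is a cubic first-order system, is the idea of [Sch, OS]. Second variations of the constraint appear in [KS, R2, OS], and Lemma 6 is a variant of Avakov's 2-regularity argument [Av]. Corrugations go back to Nash [Na]. Lemma 1 is a form of the classical similarity principle, and (3) is a form of the identity behind [LY, Si]. The normalization in Section 5 uses Lévy's concentration function, as in P.-L. Lions' method.

## 2. A linear lemma

Let $\mathcal R$ be the class of functions that lie in $W^{1,p}_{\rm loc}$ for every $p<2$. By Sobolev embedding, such functions lie in every $L^q_{\rm loc}$ with $q<\infty$. Hence $\mathcal R$ is an algebra in which the product rule holds. If $0<f\in\mathcal R$ and $1/f$ lies in every $L^q_{\rm loc}$, then $1/f\in\mathcal R$, as one sees by differentiating $1/(f+\varepsilon)$.

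The Cauchy transform $Tf=\frac1{\pi z}*f$ satisfies $\bar\partial Tf=f$, and $T\bar\partial w=w$ for compactly supported $w$. Moreover
$$\|Tf\|_{L^q(\mathbb C)}\le C_q\|f\|_{L^p(\mathbb C)},\qquad \tfrac1p=\tfrac1q+\tfrac12,\quad 2<q<\infty. \tag{1}$$
For $1<p<\infty$, if $\bar\partial w\in W^{k,p}_{\rm loc}$ then $w\in W^{k+1,p}_{\rm loc}$, with the usual interior estimate.

Say that $w$ has *order $m\in\mathbb Z$* at $z=0$ if $|w|/|z|^m$ and its reciprocal lie in every $L^q$, $q<\infty$, near $0$. The function $1/|z|$ is not square integrable on any sector at $0$. So $m$ is unique, and for smooth $w$ it is the usual order of vanishing.

**Lemma 1.** *Let $A\in L^2_{\rm loc}$ be a complex square matrix function on a plane domain. Let $w\in L^q_{\rm loc}$, for some $2<q<\infty$, solve $\bar\partial w=Aw$.*

*(a) $w\in\mathcal R$.*

*(b) Near each point there is a matrix function $g$, called a frame for $A$, with $g,g^{-1}\in\mathcal R$ and $\bar\partial g=Ag$. For any frame, $g^{-1}w$ is holomorphic.*

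*(c) If $w\not\equiv0$, then $w\neq0$ a.e., and $w$ has an order $m\ge0$ at every point. This order is zero outside a discrete set.*

The lemma applies whenever $|\bar\partial w|\le h|w|$ with $h\in L^2_{\rm loc}$: take $A=(\bar\partial w)w^*/|w|^2$ where $w\ne0$, and $A=0$ elsewhere.

*Proof.* (a) Fix $2<s<\infty$. By (1), if the disc $D$ is small, the operator $Kv=T(1_DAv)$ has norm at most $1/2$ on both $L^q(\mathbb C)$ and $L^s(\mathbb C)$. For $\zeta\in C_c^\infty(D)$ we have $\zeta w=K(\zeta w)+T(w\bar\partial\zeta)$, and the last term lies in $L^q\cap L^s$. Thus $\zeta w=\sum_jK^jT(w\bar\partial\zeta)\in L^s$. Since $s$ is arbitrary, $Aw\in L^p_{\rm loc}$ for every $p<2$.

(b) For small $D$, the series $g=1+\sum_jK^jT(1_DA)$ solves $\bar\partial g=1_DAg$ on $\mathbb C$, with $g-1\in L^4(\mathbb C)$. In the same way solve $\bar\partial g'=-g'1_DA$ with $g'-1\in L^4(\mathbb C)$. Both lie in $\mathcal R$ by (a). Then $g'g-1$ is entire and belongs to $L^2+L^4$, so it vanishes. The product rule gives $\bar\partial(g^{-1}w)=0$.

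(c) Locally $w=ga$ with $a$ holomorphic, and $|a|/|g^{-1}|\le|w|\le|g||a|$. The claims follow from the identity theorem and connectedness. ∎

## 3. Weak conformal maps

Let $\mathcal A$ be the set of nonconstant maps $F\in W^{1,1}(X,\mathbb R^n)$ such that, in every chart,
$$F_z\in\mathcal R,\qquad F_z\cdot F_z=0,\qquad F_{z\bar z}=h\,|F_z|\ \text{ for some }\mathbb R^n\text{-valued }h\in L^2_{\rm loc}. \tag{2}$$
Lemma 1(c) applies to $F_z$. The vector $F_{z\bar z}$ is real and satisfies $F_{z\bar z}\cdot F_z=0$, so it is normal. We put
$$dA=2|F_z|^2dx\,dy,\qquad H=\frac{F_{z\bar z}}{|F_z|^2},\qquad W(F)=\int_X|H|^2dA=2\int_X|h|^2dx\,dy .$$
From now on we omit $dx\,dy$ from integrals.

Let $\mathcal A_4$ be the class $\mathcal A$ for $n=4$. Let $\mathcal A_3$ consist of those $F\in\mathcal A$ with values in $\mathbb R^3$ for which all orders of $F_z$ are even. Every $F\in\mathcal C_n$ of finite energy belongs to $\mathcal A_n$, because $F_{z\bar z}=0$ a.e. on $\{F_z=0\}$. Conversely, every smooth element of $\mathcal A_n$ belongs to $\mathcal C_n$.

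Each $F\in\mathcal A$ lies in $W^{1,8}\subset C^{0,3/4}$. Its image therefore has Hausdorff dimension at most $8/3$ and is a null set in $\mathbb R^n$.

**Lemma 2.** *Let $F\in\mathcal A_n$.*

*(a) $\int_X4(1+|F|^2)^{-2}dA\le W(F)$.*

*(b) Similarities, and inversions with centre outside $F(X)$, map $F$ to an element of $\mathcal A_n$ with the same energy.*

*(c) Suppose $F$ is smooth. At a point where $F_z$ has order $m$, we have $F_z=cz^m+O(|z|^{m+1})$ with $c\ne0$. For every $a\in\mathbb R^n$,*
$$W(F)\ge4\pi\sum_{p\in F^{-1}(a)}\bigl(1+\operatorname{ord}_pF_z\bigr).$$

*Proof.* Split the position vector into tangential and normal parts, $F=F^\top+F^\perp$. Put $\rho=\varepsilon+|F|^2$ with $\varepsilon\ge0$. Then $\Delta\rho\,dx\,dy=4(1+F\cdot H)\,dA$ and $|\nabla\rho|^2dx\,dy=4|F^\top|^2dA$. Hence, where $\rho>0$,
$$\Delta\log\rho\;dx\,dy+|H|^2dA=\Bigl(\Bigl|H+\frac{2F^\perp}{\rho}\Bigr|^2+\frac{4\varepsilon}{\rho^2}\Bigr)dA. \tag{3}$$
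If $\rho>0$ on $X$, then $\log\rho\in W^{2,1}(X)$ and the first term integrates to zero. Taking $\varepsilon=1$ gives (a).

For (b), it suffices to treat $\tilde F=F/|F|^2$ with $0\notin F(X)$. Let $\sigma$ be the reflection in the hyperplane orthogonal to $F$. Differentiation gives
$$\tilde F_z=\frac{\sigma F_z}{|F|^2},\qquad \tilde F_{z\bar z}=\frac{|F_z|^2}{|F|^2}\,\sigma\Bigl(H+\frac{2F^\perp}{|F|^2}\Bigr).$$
So $\tilde F$ satisfies (2) and has the same orders as $F$. Its energy density is the right side of (3) with $\varepsilon=0$, and integrating gives (b).

For (c), the leading Taylor term of $F_z$ must be holomorphic, since otherwise $|h|\ge{\rm const}/|z|$ on a sector. This gives the expansion, with $c\cdot c=0$. Take $a=0$. Near a zero of $F$ we get
$$F=\tfrac2{m+1}\operatorname{Re}(cz^{m+1})+O(r^{m+2}),\qquad rF_r=(m+1)F+O(r^{m+2}),$$
where $r=|z|$ and $|\operatorname{Re}(cz^{m+1})|=|c|r^{m+1}/\sqrt2$. Hence the zeros of $F$ are isolated, and $r\partial_r\log|F|^2\to2(m+1)$. Now integrate (3) with $\varepsilon=0$ outside small discs around these zeros, and let the radii tend to zero. ∎

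**Lemma 3** (removable points). *Let $D$ be a disc centred at $0$. Suppose $F\in W^{1,4/3}(D,\mathbb R^n)$ satisfies (2) on $D\setminus\{0\}$, with $h\in L^2(D)$. Then $F$ satisfies (2) on $D$.*

*Proof.* On $D\setminus\{0\}$ we have $\bar\partial F_z=AF_z$ with $A\in L^2(D)$. Let $g$ be a frame near $0$. The function $a=g^{-1}F_z$ is integrable, and holomorphic away from $0$, so it has at most a simple pole. If it has no pole, then $F_z=ga\in\mathcal R$ and we are done.

Otherwise $w=zF_z=g\cdot(za)\in\mathcal R$ solves $\bar\partial w=Aw$ and has order $0$ at the origin. Conformality gives $|w|=\sqrt2\,|\operatorname{Im}w|$. Also $\operatorname{Im}w=-\frac12\partial_\theta F$ has mean zero on every disc $D_r$ centred at $0$. We show that these two facts force $w$ to decay.

Write $N(f,r)=\bigl(\frac1{\pi r^2}\int_{D_r}|f|^4\bigr)^{1/4}$. On $D_r$, split $w=b+e$, where $e=T(1_{D_r}Aw)$ and $b$ is holomorphic. By (1), $N(e,r)=o(1)N(w,r)$ as $r\to0$. For fixed $\tau\le1/2$, the two facts and the Cauchy estimate for $b$ give
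$$N(w,\tau r)\le2\sqrt2\,N\bigl(w-b(0),\tau r\bigr)\le\bigl(C\tau+o(1)\bigr)N(w,r),$$
with $C$ independent of $\tau$. Choose $\tau$ with $C\tau<1/2$ and iterate. For some $\delta>0$ we obtain $N(w,r)=O(r^\delta)$ along a sequence $r\to0$.

Since $w$ has order $0$, the mean of $1/|w|$ on $D_r$ is $O(r^{-2/q})$ for every $q$. But the product of the means of $|w|$ and $1/|w|$ is at least $1$. This is a contradiction once $2/q<\delta$. ∎

## 4. Spinors

### Linear algebra

On $\mathbb C^2$ let $J(a_1,a_2)=(-\bar a_2,\bar a_1)$. Identify $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$, with conjugation and product
$$\overline{\psi\otimes\chi}=J\psi\otimes J\chi,\qquad(\psi\otimes\chi)\cdot(\psi'\otimes\chi')=\det(\psi,\psi')\det(\chi,\chi').$$
Real and imaginary parts refer to this conjugation. The real vectors form a Euclidean $\mathbb R^4$, and the real symmetric tensors form $\mathbb R^3$. The null vectors are exactly the tensors $\psi\otimes\chi$, and $|\psi\otimes\chi|=|\psi||\chi|$. If $\psi\otimes\chi\neq0$, then
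$$\psi\otimes\chi,\quad J\psi\otimes\chi,\quad\psi\otimes J\chi,\quad J\psi\otimes J\chi \tag{4}$$
is a Hermitian-orthogonal basis of $\mathbb C^4$.

To treat both dimensions at once, let $\mathcal S$ be the space of pairs $\Psi=(\psi,\chi)\in\mathbb C^2\times\mathbb C^2$, **with $\chi=\psi$ if $n=3$**. Give it the real inner product $\langle\cdot,\cdot\rangle$ inherited from $\mathbb C^2\times\mathbb C^2$, and let $J$ act on both entries. Define a symmetric product with values in $\mathbb C^n$ by
$$\Psi\circ\Psi'=\tfrac12(\psi\otimes\chi'+\psi'\otimes\chi).$$
Let $\mathcal P$ be the space of *potentials*, the real-linear maps of $\mathcal S$ of the form
$$P\Psi=(V\psi+UJ\psi,\ -V\chi-\bar UJ\chi),\qquad U,V\in\mathbb C,$$
**with $V=0$ and $U\in i\mathbb R$ if $n=3$**. In both cases $iJ\in\mathcal P$. The vector
$$2\Psi\circ P\Psi=UJ\psi\otimes\chi-\bar U\psi\otimes J\chi \tag{5}$$
is real and has length $\sqrt2\,|U|\,|\Psi\circ\Psi|$.

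Define $m_\Psi:\mathcal S\to\mathbb R^n$ by $m_\Psi(R)=\operatorname{Im}(2\Psi\circ R)$. If $\Psi\circ\Psi\ne0$, then
$$m_\Psi m_\Psi^*=\tfrac12|\Psi|^2\,\mathrm{id},\qquad\ker m_\Psi=\mathcal P\Psi, \tag{6}$$
$$\mathbb C^n=\Psi\circ\mathcal S+\mathbb C\,(J\Psi\circ J\Psi). \tag{7}$$
Indeed, (7) follows from (4). For (6), the vector $r\otimes\chi$ is null, so $r\mapsto\operatorname{Im}(r\otimes\chi)$ is a similarity $\mathbb C^2\to\mathbb R^4$ with ratio $|\chi|/\sqrt2$. The same holds in the other factor. This proves the first formula for $n=4$. It restricts to $n=3$, because for $\chi=\psi$ the map $m_\Psi$ commutes with exchanging the factors. Finally, $\mathcal P\Psi\subset\ker m_\Psi$ by (5), and the dimensions agree: they are $4=8-4$ for $n=4$, and $1=4-3$ for $n=3$.

### The representation

Let $\Lambda$ be a holomorphic line bundle on $X$, with $\Lambda^2=K_X$ if $n=3$. A *spinor field* is a pair $\Psi=(\psi,\chi)$ of sections of $\Lambda\otimes\mathbb C^2$ and $K_X\Lambda^{-1}\otimes\mathbb C^2$, equal if $n=3$. We compute in holomorphic trivializations of these two line bundles whose product is $dz$, taking them equal if $n=3$. Then $(\Psi\circ\Psi)\,dz$ is a global form.

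In a *potential field*, $V$ is a section of $\bar K_X$ and $U$ is a section of $\bar K_X\Lambda\bar\Lambda^{-1}$. Thus $P\Psi$ transforms like $\bar\partial\Psi$, and $|U|^2dx\,dy$ is globally defined.

Fix a basis $\omega_j\,dz$ of the holomorphic differentials. For a $\mathbb C^n$-valued form $w\,dz$ put
$$\operatorname{Per}w=\Bigl(\int_Xw\,\bar\omega_j\Bigr)_j\in(\mathbb C^n)^\gamma .$$
The form $\operatorname{Re}(w\,dz)$ is closed if and only if $\operatorname{Im}\bar\partial w=0$. By Hodge theory, it is then exact if and only if $\operatorname{Per}w=0$.

**Lemma 4.** *(a) Suppose that $P\in L^2$ and $\Psi\in W^{1,3/2}$ satisfy*
$$\bar\partial\Psi=P\Psi,\qquad\operatorname{Per}(\Psi\circ\Psi)=0, \tag{8}$$
*and that $\Psi\circ\Psi\not\equiv0$. Then $\Psi\in\mathcal R$, and $\Psi\circ\Psi=F_z$ for some $F\in\mathcal A_n$ with $W(F)=4\int_X|U|^2$.*

*(b) Every $F\in\mathcal A_n$ arises in this way, for some $\Lambda$ and with $V=0$.*

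*Proof.* (a) We have $\Psi\in L^6$, so $\Psi\in\mathcal R$ by Lemma 1. The derivative $\bar\partial(\Psi\circ\Psi)$ is the real vector (5). Hence $F$ exists, satisfies (2), and has $|h|^2=2|U|^2$. If $n=3$, then $|F_z|=|\psi|^2$, so its orders are even by Lemma 1(c).

(b) Factor $F_z=\psi_0\otimes\chi_0$ measurably, with $\chi_0=\psi_0$ if $n=3$. Since $F_{z\bar z}$ is real and normal, (4) gives
$$F_{z\bar z}=U_0J\psi_0\otimes\chi_0-\bar U_0\psi_0\otimes J\chi_0,$$
where $U_0\in L^2_{\rm loc}$ is imaginary if $n=3$. Define complex matrices $A_1,A_2\in L^2_{\rm loc}$ by
$$A_1\psi_0=U_0J\psi_0,\qquad A_2\chi_0=-\bar U_0J\chi_0,\qquad A_1J\psi_0=A_2J\chi_0=0 .$$
Replacing $(\psi_0,\chi_0)$ by $(c\psi_0,\chi_0/c)$ replaces $U_0$ by $U_0c/\bar c$ and leaves $A_1,A_2$ unchanged. The forms $A_j\,d\bar z$ are likewise independent of the coordinate.

We have $\bar\partial F_z=(A_1\otimes1+1\otimes A_2)F_z$. So if $g_j$ is a local frame for $A_j$, then $F_z=(g_1\otimes g_2)a$, where $a$ is a holomorphic $2\times2$ matrix of rank at most one. Dividing a nonzero column of $a$ by a power of $z$, we can write locally $a=\alpha\otimes\beta$, with $\alpha,\beta$ holomorphic and $\alpha$ nowhere zero.

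If $n=3$, then $A_1=A_2$ and we take $g_1=g_2$. In this case $a$ is symmetric, so $\beta=f\alpha$ for a holomorphic function $f$ with zeros of even order. We then replace both $\alpha$ and $\beta$ by $\sqrt f\,\alpha$.

Put $\psi=g_1\alpha$ and $\chi=g_2\beta$. Then $F_z=\psi\otimes\chi$, $\bar\partial\psi=A_1\psi$ and $\bar\partial\chi=A_2\chi$. We may use $(\psi,\chi)$ as $(\psi_0,\chi_0)$, so these equations say that $\bar\partial\Psi=P\Psi$ with $V=0$.

On an overlap, two such local solutions satisfy $\psi'=c\psi$, and $c\alpha=g_1^{-1}\psi'$ is holomorphic. If $n=4$, it follows that $c$ is holomorphic, and by symmetry so is $1/c$. If $n=3$, then $c$ is meromorphic with $c^2=dz/dz'$, and the same conclusion holds. These functions $c$ define $\Lambda$. ∎

## 5. Existence of a weak minimizer

**Proposition 5.** *$W$ attains its minimum on $\mathcal A_n$.*

*Proof.* **Step 1: $\mathcal A_n$ is not empty** (compare [AP]). Choose $\Lambda$ with $\Lambda^2=K_X$, and a point $x_0\in X$. By Riemann–Roch, the meromorphic sections $s$ of $\Lambda$ whose only pole is at $x_0$, of order at most $2\gamma+1$, form a space of dimension greater than $2\gamma$. The $2\gamma$ periods of $s^2$ are complex quadratic forms on this space, so they have a common zero $s\ne0$. The only possible residue of $s^2$ vanishes by the residue theorem. Thus $s^2=df$ for a meromorphic function $f$, all of whose local degrees are odd. Viewed as a map to $S^2\subset\mathbb R^3$, it belongs to $\mathcal A_3\subset\mathcal A_4$.

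**Step 2: normalization.** Let $F_k$ be a minimizing sequence. Fix a conformal metric on $X$ whose area measure $\mu$ has total mass $1$. Since $dF_k\ne0$ a.e., the fibres of $F_k$ are $\mu$-null. Hence $\sup_a\mu\{|F_k-a|<r\}$ tends to $0$ as $r\to0$, and it equals $1$ for large $r$. After a similarity we may therefore assume
$$\mu\{|F_k-a|<1\}\le\tfrac12\ \text{ for all }a\in\mathbb R^n,\qquad\mu\{|F_k|<2\}>\tfrac12. \tag{9}$$

Let $\Sigma=\{p\in\mathbb R^n:3\le|p|\le4\}$. Because $8/3<n$, we have $\int_\Sigma|a-p|^{-8/3}dp\le C(1+|a|^2)^{-4/3}$ for all $a$. Fubini's theorem, Hölder's inequality and Lemma 2(a) give
$$\int_\Sigma\int_X\Bigl(\frac{|dF_k|}{|F_k-p|^2}\Bigr)^{4/3}d\mu\,dp\le C\int_X\Bigl(\frac{|dF_k|}{1+|F_k|^2}\Bigr)^{4/3}d\mu\le C'.$$
So we can choose $p_k\in\Sigma\setminus F_k(X)$ such that the maps
$$\tilde F_k=\frac{F_k-p_k}{|F_k-p_k|^2}$$
have derivatives bounded in $L^{4/3}$. By Lemma 2(b), they again form a minimizing sequence.

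By (9), $1/6\le|\tilde F_k|\le1$ on a set of measure greater than $1/2$. Poincaré's inequality then bounds $\tilde F_k$ in $W^{1,4/3}$. Pass to a subsequence such that $p_k$ converges and $\tilde F_k\to F$ weakly in $W^{1,4/3}$ and a.e. If $F$ were constant, that constant would be nonzero. Then $F_k$ would converge a.e. to a constant, contrary to (9). So $F$ is nonconstant. We now drop the tildes.

**Step 3: the limit lies in $\mathcal A$.** Let $h_k$ be the function in (2) for $F_k$. After passing to a subsequence, $h_k\rightharpoonup h$ in $L^2$ and the measures $|h_k|^2dx\,dy$ converge weakly. Let $S$ be the finite set of atoms of the limit measure with mass at least $(2C_4)^{-2}$.

Each point outside $S$ lies in a disc $D$ with $C_4\|h_k\|_{L^2(D)}\le1/2$ for large $k$. For $\zeta\in C_c^\infty(D)$, (1) gives
$$\|\zeta\,\partial F_k\|_4\le\tfrac12\|\zeta\,\partial F_k\|_4+C_4\|\bar\partial\zeta\;\partial F_k\|_{4/3}.$$
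Thus $\partial F_k$ is bounded in $L^4_{\rm loc}(X\setminus S)$, and by (2) also in $W^{1,4/3}_{\rm loc}(X\setminus S)$. It therefore converges to $F_z$ in $L^2_{\rm loc}(X\setminus S)$.

Both equations in (2) pass to the limit on $X\setminus S$, and $F_z\in\mathcal R$ there by Lemma 1(a). Lemma 3 now gives $F\in\mathcal A$. Moreover $W(F)=2\int|h|^2\le\liminf W(F_k)$.

**Step 4: parity for $n=3$.** On any coordinate disc, including one that meets $S$, Lemma 4 gives
$$\partial F_k=\psi_k\otimes\psi_k,\qquad\bar\partial\psi_k=U_kJ\psi_k,$$
with $U_k$ bounded in $L^2$. By Step 2, $\psi_k$ is bounded in $L^{8/3}$, and hence in $W^{1,8/7}_{\rm loc}$. Along a subsequence, $\psi_k\to\psi\in L^{8/3}$ strongly in $L^2_{\rm loc}$, and $U_k\rightharpoonup U$ in $L^2$. So $F_z=\psi\otimes\psi$ and $\bar\partial\psi=UJ\psi$. Since $8/3>2$, Lemma 1(c) shows that $\psi$ has an order at each point. The order of $F_z$ is twice as large, so $F\in\mathcal A_3$. ∎

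## 6. A multiplier rule

The linearization of (8) need not be surjective. The next lemma allows second-order terms to supply the missing directions.

Let $E$ and $Y$ be real Banach spaces. Let $L:E\to Y$ be bounded and linear, with closed range of finite codimension. Let $Q:E\times E\to Y$ be bounded, symmetric and bilinear. For $v,v'\in\ker L$, denote by $B(v,v')$ the class of $Q(v,v')$ in $\operatorname{coker}L$.

Call $y\in\operatorname{coker}L$ *attainable* if there is a sequence $v_k\in\ker L$, not necessarily bounded, such that
$$B(v_k,v_k)\to y,\qquad B(v_k,v)\to0\ \text{ for each }v\in\ker L .$$

**Lemma 6.** *Suppose that the only linear functional on $\operatorname{coker}L$ that is nonnegative on all attainable vectors is zero. Let $f:E\to\mathbb R$ be differentiable at $0$, and suppose that $0$ is a local minimum of $f$ on $\{v:Lv+Q(v,v)=0\}$. Then $f'(0)=\lambda\circ L$ for some $\lambda\in Y^*$.*

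*Proof.* Since $L$ has closed range, it suffices to show that $\ell=f'(0)$ vanishes on $\ker L$. Suppose instead that $\ell(v_0)<0$ for some $v_0\in\ker L$.

The convex cone generated by the attainable vectors lies in no closed half-space, so it is all of $\operatorname{coker}L$. Choose attainable vectors $y_1,\dots,y_N$ that generate this cone. Write $-B(v_0,v_0)-\sum y_i$ as a nonnegative combination of them. This shows that the map
$$s\longmapsto B(v_0,v_0)+\sum_is_i^2y_i$$
has a zero with all $s_i>0$. Its derivative at that zero is surjective.

Choose $v_1,\dots,v_N\in\ker L$ successively, so that $B(v_i,v_i)$ is close to $y_i$ and $B(v_i,v_j)$ is close to $0$ for $0\le j<i$. Replacing $v_i$ by $-v_i$ if necessary, arrange that $\ell(v_i)\le0$. Put $v(s)=v_0+\sum s_iv_i$. Regular zeros persist under small perturbations. So $s\mapsto B(v(s),v(s))$ has a zero $s^*$ with positive entries and surjective derivative. In particular $\ell(v(s^*))<0$.

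Choose $w^*\in E$ with $Lw^*=-Q(v(s^*),v(s^*))$. The map
$$\Theta(t,s,w)=Lw+Q\bigl(v(s)+tw,\ v(s)+tw\bigr)$$
vanishes at $(0,s^*,w^*)$, and its derivative in $(s,w)$ there is surjective. Apply Graves' theorem to $(t,s,w)\mapsto(t,\Theta)$. For small $t>0$ it gives zeros $(t,s_t,w_t)$ of $\Theta$, with $(s_t,w_t)\to(s^*,w^*)$ as $t\to0$.

The points $u_t=tv(s_t)+t^2w_t$ satisfy $Lu_t+Q(u_t,u_t)=t^2\Theta(t,s_t,w_t)=0$. But $f(u_t)=f(0)+t\,\ell(v(s^*))+o(t)<f(0)$, a contradiction. ∎

## 7. Smoothness

**Proposition 7.** *Every minimizer $F$ of $W$ on $\mathcal A_n$ is smooth on $X$.*

*Proof.* Let $(P,\Psi)$, with $V=0$, represent $F$ as in Lemma 4(b), and keep its bundle $\Lambda$ fixed. Let $Z$ be the finite set where $F_z$ has positive order.

**Step 1: the constraint.** Let $E$ be the space of pairs consisting of an $L^2$ potential field and a $W^{1,3/2}$ spinor field. Let $Y$ be the product of the space of spinor-valued $(0,1)$-forms of class $L^{3/2}$ with $(\mathbb C^n)^\gamma$. Since $W^{1,3/2}\subset L^6$, the formula
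$$\Gamma(P',\Psi')=\bigl(\bar\partial\Psi'-P'\Psi',\ \operatorname{Per}(\Psi'\circ\Psi')\bigr)$$
defines a continuous quadratic polynomial $\Gamma:E\to Y$. By Lemma 4, $(P,\Psi)$ is a local minimum of $4\int|U'|^2$ on $\Gamma^{-1}(0)$.

For $v=(\dot P,\dot\Psi)\in E$ we have $\Gamma((P,\Psi)+v)=Lv+Q(v,v)$, where
$$Lv=\bigl(\bar\partial\dot\Psi-P\dot\Psi-\dot P\Psi,\ \operatorname{Per}(2\Psi\circ\dot\Psi)\bigr),$$
$$Q(v,v')=\bigl(-\tfrac12(\dot P\dot\Psi'+\dot P'\dot\Psi),\ \operatorname{Per}(\dot\Psi\circ\dot\Psi')\bigr).$$
The operator $\bar\partial:W^{1,3/2}\to L^{3/2}$ is Fredholm. Multiplication by $P$ between these spaces is compact, as one sees by approximating $P$ in $L^2$ by bounded potentials. Hence $L$ has closed range of finite codimension.

Since (5) is real, every $(P',\Psi')\in E$ satisfies
$$m_{\Psi'}(\bar\partial\Psi'-P'\Psi')=\operatorname{Im}\bar\partial(\Psi'\circ\Psi'). \tag{10}$$
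Write either of the displayed expressions for $L$ and $Q$ as $(R,\operatorname{Per}w)$. Expanding (10) to second order and polarizing, we find
$$m_\Psi(R)=\operatorname{Im}\bar\partial w\quad\text{for every }Lv,\text{ and for }Q(v,v')\text{ with }v,v'\in\ker L. \tag{11}$$

Identity (10) makes $n$ of the constraints redundant, and we remove them as follows. Define $M_{\Psi'}:Y\to\mathbb R^n$ by $M_{\Psi'}(R,\cdot)=\int_Xm_{\Psi'}(R)$. By Stokes' theorem, $M_{\Psi'}\Gamma(P',\Psi')=0$ and $M_\Psi L=0$. By (6), $M_\Psi$ is surjective. Choose a subspace $Y_0\subset Y$ that it maps isomorphically onto $\mathbb R^n$.

For $\Psi'$ near $\Psi$, the map $M_{\Psi'}$ is still injective on $Y_0$. So $\Gamma(P',\Psi')\in Y_0$ implies $\Gamma(P',\Psi')=0$. Replacing $Y$ by $Y/Y_0$ thus changes neither the local constraint set nor $\ker L$. We shall apply Lemma 6 with target $Y/Y_0$.

**Step 2: the cokernel.** Every $\lambda\in Y^*$ has the form
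$$\lambda(R,\operatorname{Per}w)=\int_X\langle\Phi,R\rangle+\operatorname{Re}\int_X\eta\cdot w .$$
Here $\Phi$ is locally an $\mathcal S$-valued $L^3$ function, and $\eta\,d\bar z$ is an antiholomorphic $\mathbb C^n$-valued form. If $\lambda L(0,\dot\Psi)=0$ for all $\dot\Psi$, then
$$\partial\Phi=-P^*\Phi+\eta\star\Psi, \tag{12}$$
where the real-bilinear product $\star$ is defined by $\langle\eta\star\Psi,R\rangle=\operatorname{Re}\bigl(\eta\cdot(2\Psi\circ R)\bigr)$. Lemma 1(a), applied to the pair $(\bar\Phi,\Psi)$, shows that (12) implies $\Phi\in\mathcal R$.

Now suppose $\lambda L=0$. Varying $\dot P$ shows that $\Phi\perp\mathcal P\Psi$ a.e. By (6), $\Phi=m_\Psi^*G$ for a unique $\mathbb R^n$-valued function $G$. This function is globally defined, because $\langle\Phi,R\rangle\,dx\,dy$ and $m_\Psi(R)\,dx\,dy$ are. Locally,
$$G=2|\Psi|^{-2}m_\Psi(\Phi).$$
Since $|\Psi|^2\ge2|F_z|$ and $F_z$ has order $0$ off $Z$, we have $G\in\mathcal R$ on $X\setminus Z$.

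Let $\zeta\in C_c^\infty(X\setminus Z)$ be real. For every pair $(R,w)$ in (11), integration by parts gives
$$\lambda(R,\operatorname{Per}w)=\int_X(1-\zeta)\langle\Phi,R\rangle+\operatorname{Re}\int_X\bigl(\eta+i\bar\partial(\zeta G)\bigr)\cdot w. \tag{13}$$
This is justified because $w\in W^{1,6/5}\subset L^3$ and $\zeta G\in W^{1,3/2}\subset L^6$.

Put $\xi=\eta+i\bar\partial G$ on $X\setminus Z$. Apply (13) to $L(0,\dot\Psi)$, where $\dot\Psi$ is supported away from $Z$ and $\zeta=1$ near its support. Since $\dot\Psi$ can also be multiplied by $i$, we obtain
$$\xi\cdot(\Psi\circ\mathcal S)=0\quad\text{a.e.} \tag{14}$$

**Step 3: corrugations.** Let $b$ be a real test function supported in a trivializing chart in $X\setminus Z$. Let $\kappa\in\mathbb C$ with $|\kappa|=1$, and let $\theta$ be the real linear function with $\kappa\,\bar\partial\theta=i$. Define $\hat v_k=(\hat P_k,\hat\Psi_k)\in E$ by
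$$\hat P_k=k\,b\cos(k\theta)\,iJ,\qquad\hat\Psi_k=\kappa\,b\sin(k\theta)\,J\Psi .$$
In $L\hat v_k$ the two terms of size $k$ cancel, leaving
$$L\hat v_k=\Bigl(\sin(k\theta)\,(\bar\partial-P)(\kappa bJ\Psi),\ \operatorname{Per}\bigl(2\kappa b\sin(k\theta)\,\Psi\circ J\Psi\bigr)\Bigr).$$
This tends weakly to $0$ in $Y$, by the Riemann–Lebesgue lemma.

By the open mapping theorem there is a bounded sequence $e_k\in E$ with $Le_k=L\hat v_k$. A subsequence converges weakly, and its limit lies in $\ker L$. Subtracting that limit, we may assume $e_k\rightharpoonup0$. By Rellich's theorem, the spinor part of $e_k$ then tends to $0$ strongly in $L^5$. Put
$$v_k=(\dot P_k,\dot\Psi_k)=\hat v_k-e_k\in\ker L .$$
Fix $v=(\dot P,\dot\Psi)\in\ker L$. Since $J\Psi\circ J\Psi=F_{\bar z}$ and $\sin^2(k\theta)\rightharpoonup\frac12$, we have, weakly in $L^{5/2}$,
$$\dot\Psi_k\circ\dot\Psi_k\rightharpoonup\tfrac12\kappa^2b^2F_{\bar z},\qquad\dot\Psi_k\circ\dot\Psi\rightharpoonup0 .$$
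Outside $\operatorname{supp}b$ we have $v_k=-e_k$. There, the first components of $Q(v_k,v_k)$ and $Q(v_k,v)$ therefore tend weakly to $0$ in $L^{10/7}$.

Let $\lambda L=0$, and apply (13) with $\zeta=1$ near $\operatorname{supp}b$. Since $\Phi\in L^{10/3}$ and $\eta+i\bar\partial(\zeta G)\in L^{5/3}$, we get
$$\lambda Q(v_k,v_k)\to\tfrac12\operatorname{Re}\Bigl(\kappa^2\int_Xb^2\,\xi\cdot F_{\bar z}\Bigr),\qquad\lambda Q(v_k,v)\to0. \tag{15}$$
The sequence $v_k$ does not depend on $\lambda$, and the cokernel is finite-dimensional. So each pair $(b,\kappa)$ produces an attainable vector, on which $\lambda$ takes the value given by the first limit in (15).

**Step 4: the hypothesis of Lemma 6.** Let $\lambda$ vanish on $\operatorname{im}L+Y_0$ and be nonnegative on all attainable vectors. Since $\kappa^2$ is an arbitrary unit complex number, (15) gives $\int b^2\,\xi\cdot F_{\bar z}=0$ for every $b$. Polarizing in $b$, we get $\xi\cdot F_{\bar z}=0$ a.e. Together with (14) and (7), this gives $\xi=0$.

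Thus $dG=2\operatorname{Re}(i\eta\,d\bar z)$ on $X\setminus Z$. The right side is a harmonic form on $X$. Its periods vanish, because loops can be moved off $Z$. Hence $\eta=0$ and $G$ is constant, which means that $\lambda=G\cdot M_\Psi$. Finally, $\lambda$ vanishes on $Y_0$ and $M_\Psi(Y_0)=\mathbb R^n$. So $G=0$ and $\lambda=0$.

**Step 5: bootstrap.** Lemma 6 now provides $\lambda\in Y^*$ with
$$8\operatorname{Re}\int_X\bar U\dot U=\lambda L(\dot P,\dot\Psi)\qquad\text{for all }(\dot P,\dot\Psi)\in E .$$
Represent $\lambda$ by $(\Phi,\eta)$ as in Step 2. Varying $\dot\Psi$ gives (12), so $\Phi\in\mathcal R$. Varying $\dot P$ gives, almost everywhere,
$$8\operatorname{Re}(\bar U\dot U)=-\langle\Phi,\dot P\Psi\rangle\qquad\text{for all }\dot P\in\mathcal P .$$
Since $V=0$, this expresses $P$ as a fixed real-bilinear function of $\Phi$ and $\Psi$. In every chart, including those that meet $Z$, the equations
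$$\bar\partial\Psi=P\Psi,\qquad\partial\Phi=-P^*\Phi+\eta\star\Psi$$
therefore have right sides that are real polynomials in $(\Phi,\Psi)$ with smooth coefficients.

Both $\Phi$ and $\Psi$ lie in every $L^q_{\rm loc}$. If they lie in $W^{j,q}_{\rm loc}$ for all $q<\infty$, then so do the right sides, and hence $\Phi,\Psi\in W^{j+1,q}_{\rm loc}$ for all $q<\infty$. By induction they are smooth. So is $F$, since $F_z=\Psi\circ\Psi$. ∎

## 8. Proof of the Theorem

By Propositions 5 and 7, $W$ has a smooth minimizer on $\mathcal A_n$. It belongs to $\mathcal C_n$. It also minimizes on $\mathcal C_n$, because every element of $\mathcal C_n$ with finite energy belongs to $\mathcal A_n$.

Now let $F$ be any minimizer on $\mathcal C_n$, and apply Lemma 2(c). A double point or a zero of $dF$ forces $W(F)\ge8\pi$. So if $W(F)<8\pi$, then $F$ is an injective immersion of a compact surface, and hence an embedding. If $n=3$, a zero of $dF$ has order at least $2$ and forces $W(F)\ge12\pi$. So if $W(F)<12\pi$, then $F$ is an immersion. ∎
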